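# Deciding Mean-Payoff Games on Single-Exit Recursive Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Games on recursive graphs model open programs with procedure calls. With mean-payoff objectives they are undecidable, and the known algorithms either remove one player or restrict player 1 to modular strategies. We consider recursive graphs in which every module has a single exit (context-free games), with two players and unrestricted global strategies. Our contributions are as follows. (1) We show that it is decidable whether player 1 can ensure that the limit-superior mean payoff is at least a given rational vector, for any number of dimensions. Dually, it is decidable whether she can ensure that a one-dimensional limit-inferior mean payoff exceeds a given rational. Both decisions are exact, also when the threshold equals the value of the game. (2) As the main tool, we show that the extremal solutions of min–max–composition equations over expansive integer functions are ultimately periodic or superlinear. (3) We show that a conjunction of five limit-inferior objectives is undecidable, on graphs that are both context-free and one-counter.

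## 1 Introduction

We give a decision procedure for two-player mean-payoff games with recursion and global strategies. We describe the model, then the known results and the questions they leave, and then our contributions.

**Mean-payoff games.** Two players move a token in a weighted graph, and player 1 wants the long-run average weight to meet a threshold. With several resources the weights are vectors. The averages need not converge, so an objective refers to their limit inferior (LimInfAvg) or their limit superior (LimSupAvg).

**Recursion with a single exit.** A recursive game graph consists of modules that call one another [2]. In the *single-exit* case a procedure returns no value to its caller. These are the games on context-free grammars, also called BPA games, and they are the standard class in which to seek decidability when general recursion is undecidable (see [3, 9] for stochastic games). The stack is still an arbitrary word, and the order of the pending calls affects the mean payoff. A *global* strategy sees the whole history. A *modular* strategy sees only the current invocation.

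**Previous results and open questions.**

1. *(Finite-state games.)* One-dimensional games have memoryless optimal strategies [8]. By recent work of OpenAI they can be solved in polynomial time (see [7]). Multidimensional games are decidable for both kinds of limit [14], and Chatterjee and Velner [6] solve them by separating hyperplanes.
2. *(Recursive games.)* One-player games can be solved in polynomial time in any dimension [5, 6]. Under modular strategies, two-player games are NP-complete in one dimension [5] and undecidable in six dimensions, even with single exits [6]. Under global strategies they are undecidable in one dimension [5]. That reduction carries the state of an automaton across returns, so it uses several exits.
3. *(One-counter games.)* Abdulla et al. [1] study energy games on one-counter graphs, and leave open the decidability of (multidimensional) mean-payoff games on them.

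Two questions remain for single-exit recursion under global strategies. (A) Are two-player mean-payoff games decidable? (B) If so, does decidability extend to several dimensions? We know of no earlier decision procedure for (A).

**Our contributions.**

1. *(Decidability.)* The objective LimSupAvg ≥ ν is decidable in every dimension, and LimInfAvg > ν is decidable in one dimension (Section 2: Theorem 1).
2. *(Periodicity.)* The summaries of procedures satisfy equations built from min, max and composition. We determine the asymptotic form of their least and greatest solutions, and obtain finite certificates for them (Section 3: Proposition 1).
3. *(Undecidability.)* The objective LimInfAvg ≥ 0 is undecidable in dimension five (Section 4: Theorem 2). The same construction gives a negative answer to the multidimensional question of [1].

We do not settle the non-strict objective LimInfAvg ≥ ν in dimensions one to four, and we give no complexity bound.

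**Related techniques.** Replacing a call by a claim that the opponent may challenge is an idea of Walukiewicz [15]. Our summaries, gains and slopes are two-player versions of the summary functions, displacements and ratios of Leroux, Sutre and Totzke [12]. Section 3 is modelled on the belt theorem for one-counter nets [10, 11], which has no composition of unknown functions. Scalarizing by a hyperplane follows [6], and treating LimSupAvg one dimension at a time follows [14]. Section 4 uses a counter encoding familiar from timed games [4], and is related to the reduction in [13].

## 2 Single-Exit Recursive Games with Mean-Payoff Objectives

In this section we present the decision procedure. We begin with the definitions.

**Context-free games.** A game has a set $N$ of $n$ symbols. Each symbol $X$ has a weight $w_X\in\mathbb Z^k$, with entries at most $W$ in absolute value, and exactly one rule:

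- a *pop*, which erases $X$;
- a *choice* $X\to Y\vee Z$ of player 1, or $X\to Y\wedge Z$ of player 2; or
- a *call* $X\to YZ$.

A configuration is a word over $N$. A step rewrites its leftmost symbol $X$ and earns $w_X$. If the word becomes empty, a given bit $o$ determines the winner, where $o=1$ means player 1. Strategies are global. We write $\mathrm{LimInfAvg}_i$ and $\mathrm{LimSupAvg}_i$ for the lower and upper limits of the average weight in dimension $i$.

**Remark 1.** Rational thresholds are reduced to 0 by shifting and scaling the weights. A single-exit recursive graph is then put in the above form by taking a symbol for each node, meaning "run from this node to the exit of its module". Each transition becomes a bounded positive number of steps with the same total weight, which preserves the signs of the mean payoffs.

We work with the objective
$$\Phi:\qquad \mathrm{LimInfAvg}_i>0\ \text{ for some } i .$$
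After negating the weights, its complement is LimSupAvg ≥ 0 in all dimensions.

**Obstacles and outline.** To ensure a positive mean payoff, player 1 must essentially keep the total weight bounded below while paying a tax $\varepsilon>0$ per step. There are three obstacles.

(a) Neither the tax nor the lower bound is known.

(b) Player 2 can pile up debts on the stack, and player 1 may have to repay them with procedures that multiply her current energy.

(c) A surplus must be shared between the two parts of a call. Hence exact integer amounts matter, and not only rates.

We handle (b) with separating lines whose slopes come from a computable finite set. This turns (a) into finitely many reachability games without tax or lower bound. These games retain (c), and we decide them with the periodicity result.

We use memoryless determinacy in the following form.

**Fact 1** ([8])**.** Consider a finite game graph with real weights, in which some moves or vertices stop the play. Either player 1 has a memoryless strategy under which all cycles have weight $\ge0$, or from some vertex player 2 has a memoryless strategy under which the play never stops and all reachable cycles have weight $<0$. The same holds with $>0$ and $\le0$, and with the players and signs exchanged.

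### 2.1 Reduction to claim games

**The claim game.** Let $k=1$ and fix a *tax* $\varepsilon\ge0$. A position $(X,x,y)$, with $x,y$ real, is the claim that if $X$ starts with energy $x$ and returns, then it returns with energy at least $y$. Put $x'=x+w_X-\varepsilon$.

- At a pop the play ends, and player 1 wins iff $y\le x'$.
- At a choice the owner moves to $(Y,x',y)$ or $(Z,x',y)$.
- At a call player 1 names a number $z$, and player 2 moves to $(Y,x',z)$ or $(Z,z,y)$.

In the *safety version*, player 1 loses when $x<0$ and wins all other infinite plays. Raising $x$, lowering $y$, or raising both equally can only help her. A symbol $X$ is *viable* if, for some $\varepsilon>0$, she wins the safety version from some position $(X,x,y)$.

**Lemma 1.** *If viability is decidable, then so are context-free games with objective $\Phi$. These games are determined.*

*Proof.* For $\mathcal K\subseteq N\times\{0,1\}$, define $[\text{empty word}]=o$, and let $[X\alpha]$ be 1 if $(X,[\alpha])\in\mathcal K$ and 0 otherwise. Call $\alpha$ *settled* if $[\alpha]=1$. We start with $\mathcal K=\emptyset$ and maintain that player 1 wins from $X$ with bit $o$ whenever $(X,o)\in\mathcal K$. Since $\Phi$ ignores finite prefixes, she then wins from every settled configuration.

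In the *energy game* for $(i,\varepsilon,x)$, the energy starts at $x$ and changes in each step by the $i$-th weight minus $\varepsilon$. Player 1 wins as soon as a settled configuration is visited. Before that, player 2 wins if the energy is negative or the word is empty. Player 1 wins all other plays. Call $(X,o)$ *safe* if she wins this game from $X$ for some $i$, $x$ and $\varepsilon>0$. Adding a safe pair to $\mathcal K$ preserves the invariant, and we do so until $\mathcal K$ contains all safe pairs.

*Player 2 wins from the unsettled configurations.* First, he wins every energy game from an unsettled word $X\beta$, by induction on its length. The pair $(X,[\beta])$ is not safe, so he can force a negative energy, or a visit to an unsettled $\beta$, before any settled configuration. Now take the initial energy to be nonnegative and at least the $i$-th total so far. This shows that, after any history, he can force a later unsettled configuration at which the word is empty or the $i$-th average is below $\varepsilon$. He repeats this, cycling through the dimensions, with $\varepsilon\to0$.

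*Safety reduces to viability.* Fix $i$, and build a game with symbols $X^1,X^*,X^0$ of weight $w_{X,i}$. The mark 1 says that the word below $X$ is settled, and $*$ says that it is not. The mark 0 says that it is unsettled and that player 1 promises never to expose it. For a mark $m$, let $\bar m=1$ if $m=1$, and $\bar m=0$ otherwise. Let $\top$ and $\bot$ loop forever with weights $1$ and $-1$. If $(X,\bar m)\in\mathcal K$, then $X^m$ is $\top$. Otherwise:

- A choice passes its mark on.
- If $X$ pops, then $X^*$ pops, $X^1$ moves to $\top$, and $X^0$ moves to $\bot$.
- If $X\to YZ$ and $(Z,\bar m)\in\mathcal K$, then $X^m$ moves to $Y^1$. For any other call, player 1 chooses between $Y^0$ and an auxiliary symbol of weight 0 with the call $Y^*Z^m$.

We claim that $(X,o)$ is safe iff $X^o$ is viable. If $X^o$ is viable, player 1 plays the energy game by following her claim strategy. At a call $Y^*Z^m$ she stores the winning position $(Z^m,z,y)$ and resumes from it when $Y$ returns. The true energy is always at least the current $x$, and no symbol marked 0 returns.

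Conversely, let her win the energy game with tax $\varepsilon=1/q$, where $q$ is an integer, and raise the initial energy by $W+1$. She plays the claim game with tax $\varepsilon/2$, which pays for the auxiliary steps. She keeps a history that is consistent with her energy strategy and has energy at most $x$. At a call with $(Z,\bar m)\notin\mathcal K$, she considers the consistent continuations in which $Y$ returns without a visit to a settled configuration. If there is none, she chooses $Y^0$. Otherwise she names their least final energy $z$, and if player 2 moves to $Z^m$ she appends a continuation that attains $z$. Then $x$ stays nonnegative, every pop satisfies its claim, and $\bot$ is never reached. ∎

Until Theorem 1 we assume $k=1$ and study viability.

### 2.2 Summaries and separating lines

**Summary systems.** A function $f:\mathbb Z\to\mathbb Z\cup\{\pm\infty\}$ is *expansive* if $f(x+1)\ge f(x)+1$ for all $x$. We set $f(\pm\infty)=\pm\infty$. It is *periodic* if it is identically $-\infty$, or eventually $+\infty$ (slope $\infty$), or finite with $f(x+P)=f(x)+cP$ for some $P\ge1$ and all large $x$ (slope $c$). Its *reflection* is $x\mapsto-f(-x)$.

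A *summary system* $g=F(g)$ has finitely many expansive unknowns. Each has one equation, whose right side is
$$t_X(x),\qquad \max(g_Y,g_Z)(x+w_X),\qquad \min(g_Y,g_Z)(x+w_X),\qquad\text{or}\qquad g_Z(g_Y(x+w_X)).$$
In the first case $X$ is an *input*, and $t_X$ is a given expansive function that is periodic and has a periodic reflection. Since $F$ is monotone, least and greatest solutions exist.

**Proposition 1.** *Let $g$ be the greatest solution, or let it be the least solution and have no component identically $-\infty$. For every $x_1$ there is a tuple $f$ of periodic expansive functions such that:*

1. *$f=g$ on $(-\infty,x_1]$;*
2. *$f_X=g_X$ if $g_X$ is periodic, and otherwise $f_X$ has slope greater than 1;*
3. *$f\le F(f)$ if $g$ is the greatest solution, and $F(f)\le f$ if it is the least.*

We prove the proposition in Section 3.

**Gains.** It suffices to consider taxes $\varepsilon=2^{-j}$ and, by rounding down, positions over $\varepsilon\mathbb Z$. Let $g^\varepsilon_X(x)$ be the supremum of the $y$ for which player 1 wins the safety version from $(X,x,y)$. The difference $g^\varepsilon_X(x)-x$ is nondecreasing. Let $h^\varepsilon_X$ be its limit. According to the rule of $X$, and with $-\infty$ absorbing in sums,
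$$h^\varepsilon_X-w_X+\varepsilon\;=\;0,\quad \max(h^\varepsilon_Y,h^\varepsilon_Z),\quad \min(h^\varepsilon_Y,h^\varepsilon_Z),\quad\text{or}\quad h^\varepsilon_Y+h^\varepsilon_Z. \tag{1}$$
As $\varepsilon$ decreases, $h_X^\varepsilon$ increases to a limit $h^*_X$, the *gain* of $X$. The symbol $X$ is viable iff $h^*_X>-\infty$.

**Lemma 2.** *For small $\varepsilon$, the vectors $h^\varepsilon$ and $h^*$ have the same infinite entries. The vector $h^*$ solves (1) with tax 0, and its finite entries are integers of absolute value at most $2^nW$.*

*Proof.* By monotonicity the infinite entries of $h^\varepsilon$ stabilize. Take $\varepsilon'<\varepsilon$ beyond this point and consider the finite entries. At each max keep a child that is optimal for $\varepsilon$. At each min keep a child that is optimal for $\varepsilon'$. At each call keep both children.

By (1), the nonnegative quantity $h^{\varepsilon'}-h^\varepsilon$ strictly decreases from a symbol to each kept child. So $X$ unfolds into a tree with fewer than $2^n$ nodes. Its total weight $s$ is an integer with $|s|\le2^nW$ and $h^\varepsilon_X\le s\le h^{\varepsilon'}_X+2^n\varepsilon'$. Moreover $s\le h_X^*+2^n\varepsilon$. Hence the $h^\varepsilon_X$ are bounded, and $h^*_X$ is a limit of such integers. Passing to the limit in (1) completes the proof. ∎

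**The slope graph.** Let $h$ solve (1) with tax 0. Delete the symbols with $h_X=-\infty$. This only removes options of player 1. A remaining symbol is *bounded* if $h_X$ is finite and *growing* otherwise. The slope graph has the set $I$ of growing symbols as vertices, and its edges carry labels $(a,b)$.

- A choice has an edge $(w_X,0)$ to each growing child.
- A call $X\to YZ$ with $Y$ bounded has an edge $(w_X+h_Y,0)$ to $Z$.
- A call $X\to YZ$ with $Z$ bounded has an edge $(w_X,h_Z)$ to $Y$.
- A call with two growing children is a *fork* and has no edge.

An edge moves a claim $(x,y)$ to $(x+a,y-b)$. It therefore changes $rx-y$ by $ra+b$. The label of a path is the sum of its labels.

A *selection* $\sigma$ keeps one edge at each choice of player 1, giving a graph $G_\sigma$. A vector $r$ on $I$ is *compatible* with $\sigma$ if
$$r_X\le r_Y\ \text{ for each edge } X\to Y \text{ of } G_\sigma,\qquad r_X\le r_Yr_Z\ \text{ for each fork } X\to YZ. \tag{2}$$
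Such a vector is constant on every cycle.

**Example.** Let procedure $D$ allow player 1 either to return, or to pay 1, call $D$, and then earn 2. Without tax, $D$ doubles her energy. Let procedure $E$ allow player 2 either to run $D$, or to give her 1, call $E$, and then charge her $s$. The cycles have labels $(-1,2)$ and $(1,-s)$. The quantity $ra+b$ is positive on both iff $s<r<2$, and indeed $E$ is viable exactly when $s<2$.

**Lemma 3.** *Let $r\in(1,\infty)^I$ be compatible with $\sigma$, and let $\mu\in[0,1]$. Suppose that on every simple cycle of $G_\sigma$, $ra+b$ is at least $\mu$ times the length. Then there are $K$ and lines $\ell_X(x)=r_Xx-\beta_X$, with $\beta_X\ge0$, such that for $x\ge K$,*
$$\ell_X(x)+\mu\le\ell_Y(x+a)+b\ \text{ on edges of } G_\sigma,\qquad \ell_X(x)+\mu\le\ell_Z(\ell_Y(x+w_X)-1)\ \text{ at forks}.$$
*Bounds on $K$ and $\beta$ can be computed from the graph, an upper bound on $r$, and a positive lower bound on the slack of those inequalities in (2) that are strict.*

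*Proof.* An edge with $r_X=r_Y$ requires $\beta_X\ge\beta_Y+\mu-r_Xa-b$. By the assumption on cycles, longest paths solve these constraints. The solution can be raised by a constant on each level set of $r$. A fork with $r_X=r_Yr_Z$ has its children on lower levels, so we satisfy these forks by raising the levels in increasing order. In every other inequality the right side has the larger slope, so it holds for large $x$. All these steps give explicit bounds. ∎

### 2.3 The decision procedure

**Candidates.** Let $h$ solve (1) with tax 0, with finite entries as in Lemma 2, and let $\sigma$ be a selection. We require $b/|a|>1$ for every simple cycle of $G_\sigma$ with $a<0$.

Let $\hat c\in(1,\infty]^I$ be the greatest compatible vector with $\hat c_X\le b/|a|$ for each such cycle through $X$. Thus $\hat c_X$ is the least product of these ratios that can be derived as an upper bound using (2), or $\infty$ if there is none. As the ratios exceed 1, a derivation need not repeat a symbol along a branch. So $\hat c$ is computable, and its finite entries are rational.

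Let $\Gamma\ge2$ be an integer that exceeds these entries and also $|b|$ for every simple cycle. Put $c_X=\min(\hat c_X,\Gamma)$. This vector is again compatible. The pair $(h,\sigma)$ is a *candidate* if every simple cycle of $G_\sigma$ satisfies
$$ra+b>0\quad\text{for all } r<c_X \text{ sufficiently close to } c_X,\text{ where } X \text{ is on the cycle}. \tag{3}$$
There are finitely many candidates, and they can be listed.

**The target game.** The target game of a candidate is the claim game over the integers on the remaining symbols, with no tax and no lower bound on $x$. Player 1 must either win at a pop or reach the *target*. The target consists of the positions with $x\ge0$ and
$$y\le x+h_X-1\ \ (X\text{ bounded}),\qquad\qquad y\le c_Xx\ \ (X\text{ growing}).$$
Player 2 always has at most two moves, so a winning strategy of player 1 is a finite tree.

**Lemma 4.** *It is decidable whether player 1 wins the target game from a given position.*

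*Proof.* Her winning trees can be enumerated, so it suffices to give certificates for her losses. She wins from $(X,x,y)$ iff $y\le g_X(x)$, where $g$ is the least solution of the summary system that takes the maximum of the target and the rule. No component of $g$ is identically $-\infty$.

Reflection exchanges min and max and preserves composition. So the reflection of $g$ is the greatest solution of a summary system. Choose $x_1\geq 0$ such that, for all $Y$, we have $g_Y(x_1)\ge0$, and $g_Y(-x_1)\le0$ unless $g_Y\equiv+\infty$. Apply Proposition 1 to $g$ and to its reflection. We obtain tuples $f^+,f^-\ge g$ with $F(f^\pm)\le f^\pm$. The first differs from $g$ only above $x_1$, and the second only below $-x_1$.

Let $f=\max(f^+,f^-)$. By the choice of $x_1$, no single evaluation of a right side reads both a finite argument above $x_1$ and one below $-x_1$. Hence $F(f)\le f$.

The tuple $f$ is definable in Presburger arithmetic, and it agrees with $g$ at the given position when $x_1$ is large. Conversely, every expansive $f$ with $F(f)\le f$ lies above $g$. So we enumerate the Presburger-definable expansive tuples and test $F(f)\le f$ and $y>f_X(x)$. ∎

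The next two lemmas show that the target game characterizes viability.

**Lemma 5 (soundness).** *From a candidate one can compute finitely many test positions, all with $y-x\le h_X$, with the following property. If player 1 wins the target game from all of them, then every $X$ with $h_X>-\infty$ is viable.*

*Proof.* For small $\delta>0$ put $r_X=c_X^{1-\delta}$. This vector is compatible with $\sigma$. By (3), Lemma 3 applies with some $\mu>0$ that depends on $\delta$. For $\delta\le1/2$, the strict inequalities in (2) have slack bounded away from 0. So we can compute integers $K$ and $\bar\beta\ge\max\beta_X$ that work for *all* small $\delta$. We take $K$ so large that, for $x\ge K$, the numbers $x+w_X-1$, $x+a-2$ and $\ell_Y(x+w_X-1)$ are all nonnegative.

Choose an integer $m\ge1$ with $(c_X-1)m\ge\bar\beta+2$ for all $X\in I$. Let $y_X=h_X$ for bounded $X$, and $y_X=\Gamma K+1$ for growing $X$. The test positions are $(X,-m,y_X-m)$.

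Suppose that player 1 wins from them. Translating her trees by $(m,m)$ gives finite trees with roots $(X,0,y_X)$. Each target leaf has $x\ge m$. It also has $y\le x+h_X-1$ if its symbol is bounded, and $y\le c_Xx-\bar\beta-2$ if its symbol is growing. There are finitely many leaves, so we can now fix $\delta$ such that $y\le\ell_X(x)-1$ at all growing leaves. Then we choose $\eta>0$ small compared with $\mu/\Gamma^2$. Finally we choose $\varepsilon>0$ such that $\varepsilon$ times the size of each tree is at most $\eta$.

Let $\mathcal B$ be the set of real positions with $x\ge0$ and
$$y\le x+h_X-\eta\ \ (X\text{ bounded}),\qquad\qquad y\le\ell_X(x)\ \ (X\text{ growing}).$$
We show that from $\mathcal B$, under tax $\varepsilon$, player 1 can force a winning pop or a return to $\mathcal B$.

*Case 1: $X$ is growing and $x\ge K$.* She makes one move. At her choices she follows $\sigma$. At a call she names $z=x'+h_Y-\eta$ if $Y$ is bounded, and $z=\ell_Y(x')$ otherwise. The margin $\mu$ in Lemma 3 absorbs the errors caused by $\varepsilon$ and $\eta$. So every successor lies in $\mathcal B$.

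*Case 2: all other positions.* She follows the tree of $X$. Suppose a node $(Y,x,y)$ has $s$ moves in its subtree, counting pops. She represents it by a taxed position at least as good as $(Y,x-\xi,y-\xi-\varepsilon s)$, with $\xi=0$ at the root. At a call where the tree names $z$ and the left subtree has $s_1$ moves, she names $z-\xi-\varepsilon-\varepsilon s_1$. Every move preserves the representation, $\xi$ stays at most $\eta$, pops are won, and target leaves are represented in $\mathcal B$.

This gives a strategy from $(X,0,y_X-\eta)$. If $X$ is growing, this position is no better than any position of $X$ in $\mathcal B$ with $x<K$. If $X$ is bounded, we translate the strategy by $(x,x)$, which maps $\mathcal B$ into itself.

Repeating these phases keeps $x$ above a fixed constant. After a translation along the diagonal, she therefore wins the safety version. ∎

**Lemma 6 (completeness).** *There is a candidate $(h^*,\sigma)$ whose target game player 1 wins from every position with $y-x\le h^*_X$.*

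*Proof.* Write $h=h^*$, and fix $\varepsilon=2^{-j}$ so small that Lemma 2 applies and $h^\varepsilon_X>h_X-1$ for bounded $X$. On the viable symbols, and after scaling by $1/\varepsilon$, the tuple $g^\varepsilon$ is the greatest solution of a summary system. The condition $x\ge0$ is expressed there as a minimum with an input.

Let $f\le g^\varepsilon$ be given by Proposition 1. It equals $g^\varepsilon$ on bounded symbols, and it has a slope $\rho_X\in(1,\infty]$ on each growing symbol.

*The candidate.* If $\rho_X<\infty$, let $e_X=\limsup(f_X(x)-\rho_Xx)$. Otherwise let $-e_X$ be the least $x$ with $f_X(x)=+\infty$. Let $\sigma$ select a growing child with lexicographically greatest $(\rho,e)$. From $f\le F(f)$ and $h^\varepsilon\le h$ we get that $\rho$ is compatible with $\sigma$. For an edge of $G_\sigma$ with $\rho_X=\rho_Y$ we also get
$$e_X\le e_Y+\rho_X(a-\varepsilon)+b\ \ (\rho_X<\infty),\qquad\qquad e_X\le e_Y+a-\varepsilon\ \ (\rho_X=\infty).$$
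So every cycle has $\rho a+b>0$ if its slope $\rho$ is finite, and $a>0$ otherwise. In particular a cycle with $a<0$ has $1<\rho<b/|a|$. It follows that $\rho\le\hat c$.

Condition (3) now holds in each case. If $a<0$, it follows from $c\le b/|a|$. If $a=0$, then $b>0$. If $a>0$, then $ca+b>0$, because $c\ge\rho$ or $c=\Gamma$.

*The shadow strategy.* Start the target game at $(X,x_0,y_0)$ with $y_0-x_0\le h_X$. Player 1 maintains a taxed *shadow* position $(\tilde x,\tilde y)$ at the same symbol, with $\tilde y\le f_X(\tilde x)$. This forces $\tilde x\ge0$. Write $v=y-x$ and $\tilde v=\tilde y-\tilde x$. She keeps $v\le\lceil\tilde v\rceil$. A suitable initial shadow exists, and for bounded $X$ it can be chosen independently of $x_0$ and $y_0$.

At her choices she keeps the shadow below $f$. At a call she takes the least $\tilde z$ with $f_Z(\tilde z)\ge\tilde y$ and names $z=x'+\lceil\tilde z-\tilde x'\rceil$. The invariant is preserved because the ceiling is subadditive, and it implies that all pops are won. In each move, $x-\tilde x$ grows by at least $\varepsilon$, and $\max(\tilde y,0)$ grows by at most a constant. So after $t$ moves, for a constant $C$ that depends only on the initial shadow,
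$$x\ge\tilde x+x_0-C+\varepsilon t,\qquad\qquad v\le C(t+1). \tag{4}$$

The play cannot have more than $1/\varepsilon+1$ consecutive positions with a bounded symbol and $v=h_X$. Indeed, at such a position $\varphi=v-\tilde v$ lies in $[0,1)$. A choice lowers $\varphi$ by $\varepsilon$. At a call, the equation $h_X=w_X+h_Y+h_Z$ forces both successors to have $v=h$, so their values of $\varphi$ are nonnegative. These values sum to $\varphi-\varepsilon$. Thus every move lowers $\varphi$ by at least $\varepsilon$.

Hence, from any time on, within $1/\varepsilon+1$ moves the play ends or reaches a *checkpoint*: a growing symbol, or a bounded symbol with $v\le h_X-1$.

*Claim 1. She wins if $X$ is bounded, $y-x\le h_X$, and $x$ is large.* By (4), the first checkpoint has large $x$, and its $v$ is at most a constant. Since $c>1$, it lies in the target.

*Claim 2. For every $\Lambda$, she wins if $\hat c_X=\infty$, $y\le\Lambda x$, and $x$ is large enough in terms of $\Lambda$.* While $y>\Gamma x$, she follows $\sigma$ and claims exactly the gain $h$ for each bounded child. If player 2 enters that child, Claim 1 applies.

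Edges of $G_\sigma$ preserve $\hat c=\infty$, and the cycles there have $a\ge0$ and $\Gamma a+b>0$. So along a path of edges, $x$ falls by at most a constant and $y-\Gamma x$ rises by at most a constant. On an infinite path, $y-\Gamma x\to-\infty$.

At a fork some child has $\hat c=\infty$. If $\hat c_Z=\infty$ she names $z=\lfloor c_Yx'\rfloor$, and otherwise $z=\lceil y/c_Z\rceil$. One successor is then in the target. The other has $\hat c=\infty$, and its ratio $y/x$ is divided by at least $\min c$, up to an error that vanishes as $x\to\infty$. So the number of forks passed is bounded in terms of $\Lambda$. Therefore $x$ stays large and the target is reached.

*The general case.* She plays the shadow strategy until a checkpoint at a sufficiently late time $t$. There $x$ is large by (4). If the symbol is bounded, the position is in the target. If $\hat c_X<\infty$, then $\rho_X\le c_X$, so $v\le(c_X-1)\tilde x+O(1)$. By (4) this is at most $(c_X-1)x$, and the position is again in the target. If $\hat c_X=\infty$, then (4) gives $y\le(1+2C/\varepsilon)x$, and Claim 2 applies. ∎

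**Algorithm.** List the candidates, and solve their test positions by Lemma 4. By Lemmas 5 and 6, a symbol $X$ is viable iff player 1 wins all test positions of some candidate with $h_X>-\infty$. Lemma 1 and Remark 1 give our main result.

**Theorem 1.** *Given a single-exit recursive game with $k$-dimensional weights and a vector $\nu\in\mathbb Q^k$, it is decidable whether player 1 has a global strategy that ensures*

1. *$\mathrm{LimSupAvg}_i\ge\nu_i$ for all $i$;*

*and it is decidable whether she has one that ensures*

2. *$\mathrm{LimInfAvg}_i>\nu_i$ for some $i$.*

*In both cases her winning region is recognized by a computable two-state automaton that reads the stack from the bottom.*

## 3 Periodicity of Summary Systems

In this section we prove Proposition 1. Let $g$ be the least or the greatest solution of a summary system with $n$ unknowns. We first show that each $g_X$ is periodic or *superlinear*, meaning that it is eventually finite and $g_X(x)/x\to\infty$. We then replace the superlinear components.

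**Notation.** Call $g_X$ a *shift* if it eventually equals $x+h_X$ for an integer $h_X$. Let $I$ consist of the unknowns that are neither shifts nor eventually infinite. For these, $g_X(x)-x\to\infty$. A composition with an eventually infinite child is eventually infinite. So we can form the slope graph on $I$ as in Section 2.2. Shifts play the role of bounded symbols, player 1 owns the max-equations, and inputs have no edges.

A vertex is *plain* if it is neither a fork nor an input. Let $B\ge1$ bound all $|a|$ and $|w_X|$. There is $x_0$ such that, for plain $X$ and $x\ge x_0$,
$$g_X(x)=\max\text{ or }\min\ \text{ of }\ g_Y(x+a)+b\ \text{ over the edges of } X, \tag{5}$$
and all these terms are finite.

**Comparison.** Let $g$ be the greatest solution. Suppose that integer-valued expansive functions $q_X$ are given on a half-line for some unknowns. Let $p$ be $\max(g,q)$ where $q$ is defined, and $g$ elsewhere. If $q\le g$ on an initial interval of the half-line, and $q\le F(p)$ beyond it, then $p\le F(p)$. Hence $q\le g$. The dual statement holds for the least solution.

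**Lemma 7.** *Let $c>1$ be rational, and let $S$ be the set of $X\in I$ with $g_X(x)/x\to c$. Suppose that:*

- *every other vertex is periodic or has $\liminf g_X(x)/x>c$;*
- *the forks in $S$ are periodic;*
- *for $X\in S$, the function $d_X(x)=g_X(x)-cx$ is eventually bounded below if $g$ is the greatest solution, and bounded above if it is the least.*

*Then $g_X$ is periodic for all $X\in S$.*

*Proof.* We treat the greatest solution. For the least, reverse the inequalities and exchange min with max.

For large $x$, the equations (5) for $S$ are determined by successors in $S$, since all others are at a linear distance. The values of $d$ lie in a discrete set that is bounded below. By Dickson's lemma there are a large $u$, and a multiple $P$ of the known periods and of the denominator of $c$, such that
$$d_X(u+P+j)\ge d_X(u+j)\qquad(X\in S,\ 0\le j\le B).$$
The functions $q_X(x)=g_X(x-P)+cP$ on $[u+P,\infty)$ satisfy the same equations as $g$. Comparison gives $d_X(x+P)\ge d_X(x)$ for $x\ge u$. Since also $d_X(x+1)\ge d_X(x)-c$, each $d_X$ is eventually $P$-periodic or tends to $\infty$.

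Let $S'$ be the set of vertices of the second kind. They are plain. For large $x$, a maximum in $S'$ is attained in $S'$. A minimum in $S'$ has successors only in $S'$ or of larger slope. Choose a large $u'$, and then a multiple $P'$ of $P$ with $d_X(u'+P'+j)\ge d_X(u'+j)+1$ for $X\in S'$ and $0\le j\le B$. Comparison with $q_X(x)=g_X(x-P')+cP'+1$ gives $d_X(x+P')\ge d_X(x)+1$ for $X\in S'$ and $x\ge u'$. As $d_X(x)=o(x)$, the set $S'$ is empty. ∎

**Lemma 8.** *Every component of the greatest solution is periodic or superlinear.*

*Proof.* For $X\in I$ let $c_X=\limsup g_X(x)/x\in[1,\infty]$. At a maximum, $c_X$ is the largest value among the successors. Along all other edges $c_X\le c_Y$, and at a fork $c_X\le c_Yc_Z$.

For small $\delta>0$, let $r_X$ be $1+\delta$ if $c_X=1$, be $1/\delta$ if $c_X=\infty$, and be $c_X$ otherwise. Take $\delta$ so small that the order of the levels is preserved, and that on each simple cycle the sign of $ra+b$ is constant for $r\in(1,1+\delta]$ and for $r\ge1/\delta$.

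On a level $S=\{X:c_X=c\}$, consider the finite game with weights $ra+b$. Player 1 must stay in $S$. The play stops at a fork, at an input, or when player 2 leaves $S$. We claim that player 1 can make all cycles nonnegative.

Otherwise Fact 1 gives player 2 a strategy from some $X$ that never stops and has only negative cycles. Unfold (5) from $(X,x)$, using this strategy at minima and a maximizing edge at maxima. End when the path leaves $S$ for a lower level, or when the argument falls below $x_0$. A path to $Y$ with label $(a,b)$ gives
$$g_X(x)\le g_Y(x+a)+b. \tag{6}$$

This path is finite. If $c<\infty$, the cycles are negative for some $r^+>c$. The right side of (6) is at most $r^+x+(r^+a+b)+O(1)$, so on an infinite path it would tend to $-\infty$. If $c=\infty$, the cycles have $a\le0$. Then $x+a$ stays bounded and $b\to-\infty$, with the same consequence.

Now let $r^-$ be 1 if $c=1$, be slightly below $c$ if $1<c<\infty$, and be $1/\delta$ if $c=\infty$. The cycles are nonpositive for $r^-$, and $r^-$ exceeds all lower levels. At the end of the path, (6) gives $g_X(x)\le r^-x+O(1)$. This contradicts $X\in I$ if $c=1$, and the definition of $c$ otherwise. The claim follows.

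The strategies on the levels form a selection with which $r$ is compatible. Take the lines of Lemma 3 with $\mu=0$, and put
$$q_X(x)=\lfloor u+\ell_X(x-u)\rfloor\qquad(x\ge u).$$
For large $u$ we have $q\le g$ on an initial interval of any fixed length, because $g_X(x)-x\to\infty$. At inputs we have $q\le g$ on the whole half-line. Beyond the initial interval, Lemma 3 gives $q\le F(p)$ at all other vertices. By comparison, $g_X(x)\ge r_Xx-O(1)$.

Hence no $c_X$ equals 1, and $g_X(x)/x\to c_X$ because $\delta$ can be arbitrarily small. For finite $c_X$, the function $g_X(x)-c_Xx$ is eventually bounded below. At forks we now have $c_X=c_Yc_Z$.

All finite levels are rational. Otherwise the least irrational level contains no input and no fork. Its nonnegative cycles are positive or have label $(0,0)$. So we can raise $r$ slightly on this level and repeat the comparison, a contradiction. Lemma 7 now applies to the finite levels in increasing order, since a composition of periodic functions of finite slope is periodic. ∎

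**Lemma 9.** *Every component of the least solution is periodic or superlinear.*

*Proof.* For $X\in I$ let $c_X=\liminf g_X(x)/x$. We first show that $c_X>1$. Consider the finite game on $I$ with weights $a+b$, which stops at forks and inputs.

Suppose that player 2 can avoid stopping and keep all cycles nonpositive. On the vertices reachable under his strategy, compare $g$ with $q_X(x)=x+\gamma_X+A$. Here $\gamma_X$ is the greatest weight of a path from $X$ under this strategy, and $A$ is large. We get $g_X(x)\le x+O(1)$, a contradiction.

So player 1 can make all cycles positive. Then there are numbers $\gamma_X$ and $\mu>0$ with $a+b+\gamma_Y-\gamma_X\ge\mu$ on the edges that her strategy allows. The function $m(x)=\min_{X\in I}(g_X(x)-x-\gamma_X)$ is nondecreasing and unbounded. For large $x$, the term of a plain vertex is at least $m(x-B)+\mu$. The term of a fork is at least $2m(x-B)-O(1)$, and that of an input is at least $\mu'x$ for some $\mu'>0$. Thus
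$$m(x)\ge\min\bigl(m(x-B)+\mu,\ \mu'x\bigr),$$
and $m$ grows at least linearly. Hence $c_X>1$.

We now treat the finite levels $S=\{X:c_X=c\}$ in increasing order. A fork has $c_X\ge c_Yc_Z$, so the forks in $S$ are periodic by induction. Consider the game on $S$ with weights $ca+b$. Player 2 must stay in $S$. The play stops at a fork, at an input, or when player 1 leaves $S$, which takes her to a lower level.

Suppose that player 1 can avoid stopping from $X$ and keep all cycles positive. Unfold (5) from $(X,x)$, using her strategy and minimizing edges. Do so for $\lfloor x/(2B)\rfloor$ steps, or until a higher level is reached. The argument stays in $[x/2,2x]$, and $g_X(x)\ge g_Y(x+a)+b$. In either case $g_X(x)\ge cx+\Omega(x)$, which contradicts $c_X=c$.

So player 2 can keep all cycles nonpositive. Every stop is at a periodic function of slope at most $c$. Comparison with $\lceil cx+\gamma_X+A\rceil$, where $\gamma$ is again given by longest paths, shows that $g_X(x)\le cx+O(1)$ on $S$. If $c$ were irrational, the same comparison would work with a slightly smaller slope. So $c$ is rational, and Lemma 7 applies. ∎

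**Proof of Proposition 1.** Let $R$ be the set of superlinear components. We keep all others unchanged. Choose $L$ such that $|h_Z|\le L$ for all shifts, and $g_Z(z)\ge z-L$ for large $z$ whenever $g_Z\not\equiv-\infty$. Choose an integer $P$ greater than 1, than $(n+1)L$, and than all finite slopes.

*A cutting height.* The set $V$ of positive values of the functions in $R$ has density zero. So $|V\cap[1,y]|-y/(3P)$ tends to $-\infty$. A point $y_1$ that maximizes this expression on a tail satisfies $|V\cap(y_1,y_1+s]|\le s/(3P)$ for all $s\ge0$, and $y_1$ can be arbitrarily large.

Put $H=y_1+P$. For $X\in R$ let $D_X$ be the least $x$ with $g_X(x)\ge H$. Then
$$g_X(D_X-1)\le H-P,\qquad\qquad g_X(D_X+j)\ge H+(j+1)P\quad(j\ge0).$$
As $H\to\infty$ we have $D_X\to\infty$ and $D_X=o(H)$. We take $H$ large.

Let $f_X=g_X$ below $D_X$. For the least solution, put $f_X=+\infty$ from $D_X$ on. For the greatest solution, put
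$$f_X(D_X+j)=H+\theta_X+jP\qquad(j\ge0),$$
with integers $\theta_X\in[0,nL]$ chosen below. In this case $f\le g$. Items 1 and 2 of the proposition hold.

*Unchanged values still satisfy their equations.* Let $X\in R$ and $x<D_X$, so that $g_X(x)\le H-P$. We changed only values that are at least $H$, and they remain at least $H$. This does not affect a minimum or maximum with value $g_X(x)$. In a composition the inner value is below $H$, since otherwise the result would be at least $H-L$. So neither value is changed.

Next let $X\notin R$ have a child in $R$. For a maximum, the other child is eventually $+\infty$. For a minimum, the other child has finite slope or is identically $-\infty$. In both cases that child determines the result wherever $f$ differs from $g$. For a composition, the other child is eventually infinite. If it is eventually $+\infty$, a changed value is either never read or is mapped to $+\infty$ as before. If it is identically $-\infty$, then $g$ is the greatest solution, finite values stay finite, and the result stays $-\infty$.

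This proves item 3 for the least solution.

*Changed values of the greatest solution.* Let $X\in R$ and $x=D_X+j$. Suppose first that $X$ is a composition with $Y\in R$, and with $g_Z$ periodic of finite slope greater than 1. If $x+w_X<D_Y$, then $F(f)_X(x)=g_X(x)\ge f_X(x)$. Otherwise $z=f_Y(x+w_X)\ge H$, and $f_X(x)\le z+o(H)\le g_Z(z)$.

In all other cases, evaluate the equation of $X$ with $g$ at $D_X$, and call the following children *relevant*:

- for a maximum, a child that attains it;
- for a minimum, each child in $R$ (any other child has value $+\infty$ there);
- for a composition with $Z\in R$, the child $Z$;
- for a composition in which $Z$ is a shift, the child $Y$.

Put $b=h_Z$ in the last case and $b=0$ otherwise. Each relevant child $U$ lies in $R$ and is evaluated at an argument at least $D_U$. In the last case this uses the gap in $V$ below $H$.

Whenever the argument equals $D_U$, impose the constraint $\theta_X\le\theta_U+b$. The numbers $g_X(D_X)$ satisfy all these constraints, so there is no negative cycle. Shortest paths then give a solution in $[0,nL]$.

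Now evaluate the equation with $f$ at $D_X+j$. Since $f$ is expansive, $f\ge\min(g,H)$ and $H>D_U$, the argument of $U$ is at least $D_U+j$. If no constraint was imposed, it is at least $D_U+j+1$. The resulting term is therefore at least $H+\theta_U+jP+b$ in the first case, and at least $H+(j+1)P-L$ in the second. Both are at least $f_X(D_X+j)$. Thus $f\le F(f)$. ∎

## 4 Undecidability for Multidimensional Limit-Inferior Objectives

In this section we show that the first item of Theorem 1 fails when LimSupAvg is replaced by LimInfAvg. We reduce from non-halting of deterministic two-counter machines. The machine starts with both counters zero and decrements only positive counters.

**The reduction.** The dimensions are $u_0,u_1,u_2,u_3$ and $z$. A *loop* is a move that player 1 may repeat any number of times. The game is an infinite sequence of rounds, each with four phases.

1. *Idling.* Player 1 runs a loop that moves a unit from $u_1$ to $u_0$, and then a loop that moves a unit back. From now on, $u_j$ and $z$ denote the totals since the end of this phase.
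2. *Scaling.* Player 2 pushes any number $M$ of copies of a symbol $Q$. Each push adds 3 to $u_0$.
3. *Simulation.* This phase uses the two gadgets below and preserves $\sum_ju_j=3M$.
4. *Payment.* The copies of $Q$ are popped, and each subtracts 15 from $z$.

The gadget $\mathrm{set}(j)$ is a loop that moves a unit from $u_j$ to $u_0$, followed by a loop that moves a unit from $u_0$ to $u_j$.

The gadget $\mathrm{assert}(\lambda\cdot u\ge0)$ has integer coefficients $|\lambda_j|\le5$. Player 2 either continues the simulation or challenges. After a challenge, player 1 runs four loops, one for each $j$. Loop $j$ subtracts 1 from $u_j$ and adds $\lambda_j+5$ to $z$. The payment phase follows. If she empties all the $u_j$, the round ends with $z=\lambda\cdot u$.

An equality is asserted as two inequalities, and $M$ is expressed through $3M=\sum_ju_j$. A value $a$ of counter $j\in\{1,2\}$ is represented by $u_j\approx M2^{-a}$. The simulation starts by setting $u_1$ and $u_2$ and asserting that both equal $M$. The instructions are simulated as follows.

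- *Increment:* $\mathrm{set}(3)$; assert $2u_3=u_j$; $\mathrm{set}(j)$; assert $u_j=u_3$.
- *Decrement:* the same, with $u_3=2u_j$ as the first assertion.
- *Zero test:* player 1 chooses a branch. The zero branch asserts $u_j\ge M$, and the other asserts $2u_j\le M$.
- *Halt:* repeatedly assert $-\sum_ju_j\ge0$.

Apart from the current symbol and the bottom symbol that starts the next round, the stack contains only copies of $Q$. So this context-free game is also a one-counter game.

**Lemma 10.** *If the machine does not halt, player 1 can ensure LimInfAvg ≥ 0 in all dimensions.*

*Proof.* In round $i$ she runs each idling loop $i$ times. She simulates the machine with $u_j=\lfloor M2^{-a}\rfloor$, and after a challenge she empties all the $u_j$. Every assertion then has $\lambda\cdot u\ge-1$.

So in each dimension a completed round has total at least $-1$, and every prefix of round $i$ has total at least $-i$. This also holds if the round never ends. Round $i$ starts after at least $i(i-1)$ steps, so all lower limits are nonnegative. ∎

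**Lemma 11.** *If the machine halts, player 2 can ensure LimInfAvg < 0 in some dimension.*

*Proof.* Every loop decreases some dimension, so player 1 loses if she stays in one forever. Let the machine halt in $T$ steps, and put $\theta=4^{-T-2}$ and $\theta'=\theta/100$. In each round player 2 chooses $M$ so large that the length of the history, and the absolute values of its totals, are at most $\theta'M/2$. He challenges the first assertion with $\lambda\cdot u<-\theta M$.

As long as he has not challenged, the encodings after $t$ instructions have error at most $4^t\theta M$. So a wrong branch of a zero test is challenged. A challenge therefore occurs, at the latest at the halting instruction.

While all $u_j\ge-\theta'M$, each loop runs at most $4M$ times. If some $u_j$ falls below $-\theta'M$, this first happens at time $O(M)$, where the constant depends only on the machine. Otherwise the round ends at time $O(M)$ with
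$$z\le-\theta M+40\theta'M\le-\theta'M.$$
In both cases the average of the whole play is at most $-\kappa$ in some dimension, where $\kappa>0$ does not depend on the round. Some dimension occurs in infinitely many rounds. ∎

**Theorem 2.** *It is undecidable whether player 1 has a global strategy that ensures LimInfAvg ≥ 0 in all dimensions, already for five dimensions and for games that are both single-exit recursive and one-counter.*

**Concluding remarks.** With single-exit recursion, two-player games under global strategies are decidable for conjunctions of limit-superior objectives and undecidable for conjunctions of limit-inferior objectives. On finite graphs both are decidable. Two questions remain. The first is the non-strict objective LimInfAvg ≥ ν in dimensions one to four. The second is the complexity of Theorem 1, for which a bound on the certificates of Lemma 4 would be the natural first step.
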